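\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{prop}{Proposition}
\newcommand{\re}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\eps}{\varepsilon}

\title{On the minima of Markov and Lagrange\\ dynamical spectra in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the Lagrange and Markov spectra of a real function over a locally maximal hyperbolic set of a $C^{1+\alpha}$ diffeomorphism or of a $C^2$ flow, in any dimension. We prove that their common minimum is typically isolated and comes from a single orbit, which is periodic. Among the linear perturbations of any given smooth function, the exceptions have Hausdorff codimension at least one, and this bound is optimal. This extends Moreira's answer, for surface horseshoes, to a question of Yoccoz. We also show that the answer is negative for $C^1$ diffeomorphisms.
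\end{abstract}

\section{Introduction}

The classical \emph{Lagrange spectrum} $L$ consists of the finite values of
$$k(x)=\limsup_{q\to\infty}\big(q\cdot\mathrm{dist}(qx,\Z)\big)^{-1},\qquad x\in\re\setminus\mathbb Q.$$
The \emph{Markov spectrum} $M$ consists of the finite values of $1/\inf_{\Z^2\setminus\{0\}}|Q|$, where $Q$ is a real binary quadratic form of discriminant one. By Markov's theorem, both sets begin with the same discrete sequence $\sqrt5<2\sqrt2<\cdots$ (see \cite{CF}).

Continued fractions turn these sets into dynamical objects. They are formed by the upper limits, respectively the suprema, of the function $[a_0;a_1,\dots]+[0;a_{-1},a_{-2},\dots]$ along the orbits of the shift. The isolated minimum $\sqrt5$ comes from a fixed point. It is natural to ask whether other hyperbolic systems behave in the same way.

Let $N$ be a manifold, smoothly embedded in some $\re^d$. Let $(\varphi^\tau)$ denote the iterates of a diffeomorphism of $N$, or a flow on $N$. Let $\Lambda$ be a nonempty compact hyperbolic set, without equilibria in the case of a flow. We assume that $\Lambda$ is \emph{locally maximal}: it contains every orbit that stays close enough to it. The \emph{dynamical spectra} of a continuous function $f\colon N\to\re$ are
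$$L(f,\Lambda)=\Big\{\limsup_{\tau\to+\infty}f(\varphi^\tau x):x\in\Lambda\Big\},\qquad
M(f,\Lambda)=\Big\{\sup_{\tau}f(\varphi^\tau x):x\in\Lambda\Big\}.$$
They always have the same minimum, which we call $m(f)$. Let $H$ be the set of continuous functions $f$ such that exactly one orbit in $\Lambda$ has supremum $m(f)$, and this orbit is periodic.

Answering a question of Yoccoz, Moreira \cite{Mo} proved that, for a horseshoe of a $C^2$ surface diffeomorphism, $m(f)$ is isolated and given by a periodic point for a $C^0$-open and $C^\infty$-dense set of functions. His proof uses the order of the one-dimensional stable and unstable Cantor sets, the smoothness of the invariant foliations, and the continuity of dimension proved in \cite{CMM}. Much of the later theory also concerns surfaces (see, e.g., \cite{LM}). In higher dimension, Bezerra, Moreira and Vieira \cite{BMV} obtained spectra of positive Hausdorff dimension, but we know of no extension of the theorem on the minimum. We prove the following.

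\medskip
\noindent{\bf Main Theorem.} \emph{Let $\Lambda\subset N\subset\re^d$ be a locally maximal hyperbolic set of a $C^{1+\alpha}$ diffeomorphism, $0<\alpha\le1$, or of the flow of a $C^2$ vector field.}
\begin{enumerate}
\item[(a)] \emph{The set $H$ is $C^0$-open. For $f\in H$ we have
$$\min L(f,\Lambda)=\min M(f,\Lambda)=f(p)$$
for a periodic point $p\in\Lambda$, and this value is isolated in both spectra.}
\item[(b)] \emph{Let $f$ be any $C^{1+\alpha}$ function ($C^2$ in the case of a flow), and put $f_v(x)=f(x)+\langle v,x\rangle$. Then $\{v\in\re^d:f_v\notin H\}$ is a closed set of Hausdorff dimension at most $d-1$.}
\end{enumerate}

\noindent{\bf Remark:} The theorem covers horseshoes, hyperbolic attractors and Anosov systems of all dimensions, including geodesic flows of closed negatively curved manifolds. The dynamics is never perturbed. By (b), $H$ meets $C^\infty(N,\re)$ in a dense set which is also prevalent in the sense of \cite{HSY}. The same holds in $C^r$ for $r\ge 1+\alpha$ ($r\ge2$ for flows), and for real analytic functions if $N$ is a compact analytic submanifold.

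The bound $d-1$ is optimal. The minimizing orbit is locally constant on $H$. So, if two different orbits occur in the family $f_v$, the exceptional set disconnects $\re^d$ and has dimension exactly $d-1$. This happens for $f=0$ on an affine horseshoe with fixed points at opposite corners.

\medskip
The H\"older condition cannot be dropped, even if one asks only for density.

\medskip
\noindent{\bf Theorem B.} \emph{There are a $C^1$ diffeomorphism of $\re^3$, a horseshoe for it, and a nonempty $C^2$-open set of smooth functions $F$ for which no periodic orbit has supremum $m(F)$. There are also an affine horseshoe in the plane and a $C^1$ function $f$ such that $F=f+g$ has the same property for every $C^2$-small $g$.}

\medskip
Here a horseshoe is a transitive, locally maximal hyperbolic Cantor set.

We keep the plan of \cite{Mo}: the set of minimizing orbits has dimension zero, so a typical function is injective on it with a H\"older inverse, and this forces periodicity. Propositions 3 and 5 are variants of Propositions 1 and 3 of \cite{Mo}; for the former see also \cite{HK}. The other two steps need different proofs. For the first, we show that the entropy of the set of orbits below level $t$ is typically continuous in $t$. This combines pair counting in the manner of Kaufman \cite{Kau} with Katok's construction of horseshoes \cite{Ka}. For the last, we replace the order arguments of \cite{Mo} by a superposition of orbits, which plays the role of Moreira's deletion of a repeated block, and by a telescoping argument.

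There is a parallel problem for Birkhoff averages in place of suprema. For it, see Contreras \cite{Co} on generic periodicity, and \cite{GSZ,HKL} on prevalence; the latter paper also passes through zero entropy. We do not use these results.

\section{Preliminaries from dynamical systems}

The letters $C$ and $c$ denote positive constants that may change from line to line. For a flow we write $\varphi=\varphi^1$. Fix $\ell\ge1$ such that $e^\ell$ is a Lipschitz constant of $\varphi^{\pm1}$ near $\Lambda$. For an interval $I$ put $|x-y|_I=\max_{k\in I\cap\Z}|\varphi^kx-\varphi^ky|$, and let $B_I(x,\delta)$ be the closed ball for this metric.

\medskip
\noindent{\bf Shadowing.} Let $\Lambda$ be a hyperbolic set of a diffeomorphism, not necessarily locally maximal. The orbits contained in a small compact neighbourhood $U_0$ of $\Lambda$ again form a hyperbolic set. There are $\delta_0>0$ and $\lambda=e^{-\chi}$, with $0<\chi<1$, for which the following holds.
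\begin{itemize}
\item[(H1)] If the orbits of $x$ and $y$ lie in $U_0$ and $|x-y|_{[0,n]}\le\delta_0$, then for $0\le k\le n$
$$|\varphi^kx-\varphi^ky|\le C\lambda^{\min(k,n-k)}\big(|x-y|+|\varphi^nx-\varphi^ny|\big).$$
In particular, two such orbits that stay $\delta_0$-close at all times coincide.
\item[(H2)] Let $(w_k)_{k\in\Z}$ be a sequence for which $\mathrm{dist}(w_k,\Lambda)$ and $e_k=|\varphi(w_k)-w_{k+1}|$ are uniformly small enough. Then there is an orbit $(y_k)$ with
$$|y_k-w_k|\le C\sup_j\lambda^{|k-j|}e_j .$$
Any period of $(w_k)$ is a period of $(y_k)$.
\end{itemize}
For (H1) see \cite[\S6.4]{KH}. Property (H2) is the shadowing lemma \cite[\S18.1]{KH} with weights, which are obtained as follows. The vectors $\zeta_k=\exp_{y_k}^{-1}w_k$ are uniformly small, so $|\zeta_{k+1}-D\varphi(y_k)\zeta_k|\le Ce_k+o(1)|\zeta_k|$. Choose $\lambda$ so that $\lambda^2$ is still a rate of hyperbolicity. Summing stable components over the past and unstable components over the future gives $|\zeta_k|\le C\sum_j\lambda^{2|k-j|}(e_j+o(1)|\zeta_j|)$. Hence $W=\sup_j\lambda^{|k-j|}|\zeta_j|$ satisfies $W\le C\sup_j\lambda^{|k-j|}e_j+o(1)W$, which gives the estimate.

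For a locally maximal hyperbolic set of a flow we use the standard counterparts (see \cite[Chapters 5 and 6]{FH}).
\begin{itemize}
\item[(H1$'$)] If $x,y\in\Lambda$ and $|x-y|_{[-n,n]}\le\delta_0$, then $|y-\varphi^\tau x|\le C\lambda^n$ for some $|\tau|\le1$.
\item[(H2$'$)] If $x\in\Lambda$, $n$ is large and $u=|\varphi^nx-x|$ is small, then $\Lambda$ contains a closed orbit each point of which is within $Cu\lambda^{\min(\tau,n-\tau)}$ of $\varphi^\tau x$ for some $\tau\in[0,n]$.
\end{itemize}

\noindent{\bf Entropy.} For a compact invariant set $K\subset\Lambda$, let $h(K)$ be the topological entropy of $\varphi|_K$, with $h(\emptyset)=0$. It is the supremum of the entropies $h(\mu)$ of the $\varphi$-ergodic measures on $K$. The following facts hold for diffeomorphisms and for flows.
\begin{itemize}
\item[(E1)] For fixed $\delta>0$, the set $K$ is covered by $e^{(h(K)+o(1))|I|}$ sets of $|\cdot|_I$-diameter at most $\delta$, as $|I|\to\infty$.
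\item[(E2)] If $K_n$ decreases to $K$, then $h(K_n)\to h(K)$. This holds because $\varphi|_\Lambda$ is entropy-expansive, so that $h(\mu)$ is upper semicontinuous \cite{Bo,Mi}.
\item[(E3)] (Brin--Katok \cite{BK}.) Let $\mu$ be ergodic and $\eta>0$. For $\mu$-a.e.\ $x$ there is $\delta>0$ such that $\mu(B_{[0,n]}(x,\delta))\le e^{-(h(\mu)-\eta)n}$ for all large $n$.
\end{itemize}
For a diffeomorphism, (H1) and (E1) show that the upper box dimension of $K$ is at most $2h(K)/\chi$.

\medskip
\noindent{\bf Sublevel sets.} Put
$$\Lambda_t(f)=\{x\in\Lambda:f(\varphi^\tau x)\le t\text{ for all }\tau\},\qquad Y(f)=\Lambda_{m(f)}(f),$$
where $m(f)=\inf M(f,\Lambda)$. By compactness $Y(f)\neq\emptyset$. The upper limit of $f$ along the orbit of $x$ is $\max_{\omega(x)}f\ge m(f)$, with equality when $x\in Y(f)$. So $m(f)$ is the minimum of both spectra, and $f\in H$ exactly when $Y(f)$ is a periodic orbit.

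Given $f$, let $\mathcal K$ be the countable family of the sets $\Lambda_t(f_v)$ with $(v,t)\in\mathbb Q^{d+1}$. For all real $(v,t)$ and $\eps>0$, some $K\in\mathcal K$ satisfies $\Lambda_t(f_v)\subset K\subset\Lambda_{t+\eps}(f_v)$. By (E2),
\begin{equation}\label{approx}
h(\Lambda_t(f_v))=\inf\{h(K):K\in\mathcal K,\ K\supset\Lambda_t(f_v)\}.
\end{equation}

\section{Proofs}

Fix a function $f$, Lipschitz on $\Lambda$, and a number $0<s\le1$. Fix also a compactly supported probability measure $\nu$ on $\re^d$ such that
\begin{equation}\label{frost}
\nu(B(v,r))\le Cr^{d-1+s}\quad\text{for all }v\text{ and }r>0.
\end{equation}
By Frostman's lemma, every closed set of dimension greater than $d-1$ carries such a measure for some $s$. Our aim is therefore to show that $f_v\in H$ for $\nu$-a.e.\ $v$. Covering a slab by balls, we get, for $x\ne y$ in $\Lambda$ and $\omega>0$,
\begin{equation}\label{slab}
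\nu\{v:|f_v(x)-f_v(y)|\le\omega\}\le C\big(\omega/|x-y|\big)^s .
\end{equation}

In Propositions 1 to 4, $\varphi$ is a diffeomorphism. We first show that the orbits which carry most of the entropy approach each level set slowly.

\begin{prop}
There is a continuous function $\gamma\colon(0,\infty)\to(0,\infty)$ with the following property. Let $K\subset\Lambda$ be compact and invariant, with $h=h(K)>0$. Then for $\nu$-a.e.\ $v$, for every $t\in\re$ and every ergodic measure $\mu$ on $K$ with $h(\mu)>h-\gamma(h)$, $\mu$-almost every $x$ satisfies
$$|f_v(\varphi^kx)-t|>\lambda^{|k|/2}\quad\text{for all large }|k|.$$
\end{prop}

\begin{proof}
Put $\kappa=\chi/(5\ell)$ and $\gamma=\frac1{16}\min(2\kappa h,s\chi/4)$. Fix a rational $\delta\in(0,\delta_0)$. Let $E_n\subset K$ be a maximal set whose points are more than $\delta$ apart for $|\cdot|_{[-n,n]}$. By (E1), $\#E_n\le e^{2nh+o(n)}$.

Call a pair $(x,y)\in E_n^2$ \emph{near} if $|x-y|\le\lambda^{n/4}$. For large $n$, the points $y$ near a given $x$ are pairwise $\delta$-close during the times $[-\kappa n,\kappa n]$. They must therefore be separated during $[-n,-\kappa n]$ or $[\kappa n,n]$. Applying (E1) to these two intervals, we find at most $e^{4nh-2\kappa hn+o(n)}$ near pairs.

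Let $T_n(v)$ be the number of pairs in $E_n^2$ with $|f_v(x)-f_v(y)|\le4\lambda^{n/2}$. By \eqref{slab}, a pair that is not near is counted with probability at most $C\lambda^{sn/4}$. Hence $\int T_n\,d\nu\le e^{4nh-16\gamma n+o(n)}$. By Markov's inequality and the Borel--Cantelli lemma, $\nu$-a.e.\ $v$ satisfies $T_n(v)\le e^{4nh-12\gamma n}$ for large $n$. Fix a $v$ with this property for every rational $\delta$.

For any $t$, at most $T_n(v)^{1/2}\le e^{2n(h-3\gamma)}$ points $x'\in E_n$ satisfy $|f_v(x')-t|\le2\lambda^{n/2}$. Every $x\in K$ belongs to some $B_{[-n,n]}(x',\delta)$ with $x'\in E_n$, and then $|x-x'|\le C\lambda^n$ by (H1). Thus, for large $n$, the set
$$A_n=\{x\in K:|f_v(\varphi^nx)-t|\le\lambda^{n/2}\}$$
is covered by $e^{2n(h-3\gamma)}$ balls $B_{[0,2n]}(\cdot,\delta)$.

Let $G$ be the set of $x$ with $\mu(B_{[0,2n]}(x,2\delta))\le e^{-2n(h-2\gamma)}$ for all $n\ge n_0$. Then $\mu(A_n\cap G)\le e^{-2\gamma n}$ for large $n$, so almost every point of $G$ lies in only finitely many $A_n$. By (E3), these sets $G$ cover $\mu$-almost all of $K$ as $\delta$ and $n_0$ vary. The same argument for $\varphi^{-1}$ handles negative $k$.
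\end{proof}

\begin{prop}
For $\nu$-a.e.\ $v$, the function $t\mapsto h(\Lambda_t(f_v))$ is continuous on $\re$. In particular, $h(Y(f_v))=0$.
\end{prop}

\begin{proof}
Take $v$ such that Proposition 1 holds for every $K\in\mathcal K$ of positive entropy. Continuity from the right is (E2). For continuity from the left we may assume that $h_0=h(\Lambda_t(f_v))>0$. Let $\eta>0$ be small, and let $\mu$ be an ergodic measure on $\Lambda_t(f_v)$ with $h(\mu)>h_0-\eta$. By \eqref{approx} and the continuity of $\gamma$, Proposition 1 applies to $\mu$. Together with Poincar\'e recurrence, it gives $\mu\{f_v=t\}=0$. So there are $c,\delta>0$, an integer $n_0$ and a set $G$ of positive measure such that, for $x\in G$,
\begin{equation}\label{temp}
t-f_v(\varphi^kx)\ge c\lambda^{|k|/2}\quad\text{for all }k\in\Z,
\end{equation}
and $\mu(B_{[0,n]}(x,\delta))\le e^{-(h_0-2\eta)n}$ for $n\ge n_0$. Passing to a subset, we may assume that the diameter $u$ of $G$ is very small compared with $c$ and $\delta$.

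By ergodicity, $\mu(G\cap\varphi^{-n}G)\ge\mu(G)^2/2$ for infinitely many $n$. For such $n\ge n_0$, a maximal $\delta$-separated set $E\subset G\cap\varphi^{-n}G$ for $|\cdot|_{[0,n]}$ has at least $\frac12\mu(G)^2e^{(h_0-2\eta)n}$ points.

Concatenate the segments $(x,\dots,\varphi^{n-1}x)$, $x\in E$, in any bi-infinite order. By (H2), the result is shadowed by an orbit of $\Lambda$, with error at most $Cu\lambda^{\min(k,n-k)}$ at $\varphi^kx$. By \eqref{temp}, applied to $x$ and to $\varphi^nx$, this orbit lies in $\Lambda_{t'}(f_v)$, where $t'=t-c\lambda^n/2$. Different concatenations give $\delta/2$-separated orbits, so $h(\Lambda_{t'}(f_v))\ge\frac1n\log\#E$. Letting $n\to\infty$ and $\eta\to0$ proves continuity from the left.

The last assertion follows because $\Lambda_t(f_v)=\emptyset$ for $t<m(f_v)$.
\end{proof}

\begin{prop}
For $\nu$-a.e.\ $v$ and every $\eps>0$ there is $c>0$ such that
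$$|f_v(x)-f_v(y)|\ge c|x-y|^{1+\eps}\quad\text{for all }x,y\in Y(f_v).$$
\end{prop}

\begin{proof}
Fix a rational $\eps\in(0,1)$ and put $\eta=s\eps/5$. By Proposition 2 and \eqref{approx}, it suffices to prove the inequality, for $\nu$-a.e.\ $v$, on each $K\in\mathcal K$ with $h(K)<\chi\eta/2$.

Let $\rho=2^{-j}$ and $\omega=\rho^{1+\eps}$. For large $j$, the set $K$ has an $\omega$-dense subset with at most $\omega^{-\eta}$ points. Let $C_1$ be a Lipschitz constant on $\Lambda$ of all the $f_v$ with $v\in\mathrm{supp}\,\nu$. Consider the event that two of these points, at least $\rho/2$ apart, have values within $(2C_1+1)\omega$ of each other. By \eqref{slab}, its probability is at most $C\omega^{-2\eta}\rho^{s\eps}\le C\rho^{s\eps/5}$, which is summable in $j$. So, for $\nu$-a.e.\ $v$ and all large $j$, any $x,y\in K$ with $|x-y|\ge\rho$ satisfy $|f_v(x)-f_v(y)|\ge\rho^{1+\eps}$. The inequality follows.
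\end{proof}

The next proposition is deterministic. We state it locally, so that it also applies to return maps.

\begin{prop}
Let $Y$ be a compact hyperbolic set of a $C^{1+\alpha}$ diffeomorphism $\varphi$ between open subsets of a Euclidean space. Let $p\in Y$, and let $F$ be a Lipschitz function on a neighbourhood $U$ of $Y$. Assume that:
\begin{enumerate}
\item[(i)] $F(x)=\xi(x-p)+O(|x-p|^{1+\alpha})$ for a linear form $\xi$;
\item[(ii)] for each $\eps>0$ there is $c>0$ such that $F(x)\le-c|x-p|^{1+\eps}$ on $Y$;
\item[(iii)] $\sup F\ge0$ on every orbit contained in $U$.
\end{enumerate}
Then $p$ is periodic and $Y$ is its orbit.
\end{prop}

\begin{proof}
By (ii) and (iii), every nonempty compact invariant subset of $Y$ contains $p$. Hence every orbit of $Y$ accumulates at $p$ both in the future and in the past. Put $B=20\ell/\alpha$. We distinguish two cases, according to how fast $p$ returns.

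\medskip
\noindent\emph{Case 1: $|\varphi^qp-p|\le e^{-2Bq}$ for infinitely many $q\ge1$.} This includes the case of periodic $p$.

Take such a $q$, very large, and put $\rho=e^{-Bq}$. The constants below do not depend on $q$. By (H2) there is a point $z=\varphi^qz$ with $|z-p|\le C\rho^2$. Write $z_k=\varphi^kz$. By (H1), distinct points of this orbit are at least $\delta_0e^{-\ell q}$ apart.

If $|\varphi^qx-x|\le\delta_0$ for all $x\in Y$, then $\varphi^q$ is the identity on $Y$. As every orbit accumulates at $p$, we are then done. Otherwise choose $x\in Y$ with $|\varphi^qx-x|>\delta_0$, and write $x_k=\varphi^kx$. We shall construct a periodic orbit on which $F<0$.

Call $k$ a \emph{visit} if $|x_k-p|\le\rho$. A visit with $|k|\le5q$ would put both $x_0$ and $x_q$ within $2\rho e^{6\ell q}$ of $z_{-k}$, which is impossible. So there are consecutive visits $i<j$ with $j-i>10q$.

We claim that
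\begin{equation}\label{leave}
|x_{i+l}-p|>\rho e^{\chi q/2}\quad\text{and}\quad|x_{j-l}-p|>\rho e^{\chi q/2}\qquad\text{for }2q\le l\le5q.
\end{equation}
If not, then $x_k$ and $x_{k+l}$ are both within $2\rho e^{\chi q/2}$ of $z$, where $k=i$ or $k=j-l$. The orbits of $x_k$ and $z$ stay within $2\rho e^{6\ell q}$ of each other for $l$ steps. Thus $|z_l-z|\le4\rho e^{6\ell q}$, which forces $z_l=z$. Now (H1) gives $|x_{k+q}-z|\le C\lambda^q\rho e^{\chi q/2}=o(\rho)$. So $k+q$ is a visit strictly between $i$ and $j$, and this contradiction proves \eqref{leave}.

Using (ii) with $\eps=\chi/(8B)$, we obtain
\begin{align}
F(x_{i+l}),\ F(x_{j-l})&\le-\rho e^{\chi q/4}&&\text{for }2q\le l\le5q,\label{big}\\
F(x_k)&\le-\rho e^{-\chi q/4}&&\text{for }i<k<j.\label{small}
\end{align}

We now superpose the two ends of the segment from $x_i$ to $x_j$. Let $T=j-i-4q$, and define a $T$-periodic sequence by
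$$w_k=\begin{cases}x_{i+k}+x_{j-4q+k}-z_k,&0\le k\le4q,\\ x_{i+k},&4q<k<T.\end{cases}$$
For $0\le k\le4q$, both $x_{i+k}$ and $x_{j-4q+k}$ are within $2\rho e^{4\ell q}$ of $z_k$. Taylor expansion of $\varphi$ at $z_k$ shows that the errors in (H2) satisfy
$$e_k\le C(\rho e^{4\ell q})^{1+\alpha}\le C\rho\lambda^q\qquad\text{for }0\le k<4q.$$
The errors $e_{4q}$ and $e_{T-1}$ are $O(\rho)$, and the others vanish. The periodic orbit $(y_k)$ given by (H2) therefore lies in $U$. It satisfies $|y_k-w_k|\le C\rho$ for all $k$, and $|y_k-w_k|\le C\rho\lambda^q$ for $5q\le k\le T-q$.

For $5q\le k\le T-q$ we get $F(y_k)<0$ from \eqref{small}. For $4q<k<5q$ and for $T-q<k<T$ we get it from \eqref{big}. Finally, let $0\le k\le4q$. If $z_k\ne z$, then $|x_{i+k}-p|\ge\frac12\delta_0e^{-\ell q}$, so (ii) gives
$$F(y_k)\le-ce^{-2\ell q}+C\rho e^{4\ell q}<0.$$
If $z_k=z$, then (i) gives
$$F(y_k)=F(x_{i+k})+F(x_{j-(4q-k)})+O(\rho).$$
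Both values of $F$ on the right are nonpositive, and \eqref{big} applies to at least one of them. So $F(y_k)<0$ here too. This contradicts (iii).

\medskip
\noindent\emph{Case 2: $|\varphi^qp-p|>e^{-2Bq}$ for all large $q$.} We show that this case cannot occur.

Put $x_k=\varphi^kp$ and $u_k=|x_k-p|$. The point $p$ is not periodic, so $u_q\ge ce^{-2Bq}$ for all $q\ge1$. For $i<j$ we have $u_{j-i}\le u_j+e^{\ell(j-i)}u_i$, and hence
\begin{equation}\label{dioph}
u_i+u_j\ge ce^{-3B(j-i)}.
\end{equation}
There is $C_0>1$ such that, as long as $e^{\ell|n|}|x-p|$ is small,
\begin{equation}\label{lin}
|\varphi^nx-\varphi^np-D\varphi^n(p)(x-p)|\le C_0^{|n|}|x-p|^{1+\alpha}.
\end{equation}
Choose $0<\kappa<1/(3B)$ with $\kappa\log C_0<\alpha$. Put $\beta=\kappa\chi<\alpha$, and use (ii) with $\eps=\beta/2$.

Fix a small $\rho>0$, and call $k\ge0$ a visit if $u_k\le\rho$. Let $i<j$ be consecutive visits and put $u=u_i+u_j$. By (H2) there is a periodic orbit $(y_k)$ in $U$ with $y_j=y_i$ and
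$$|y_k-x_k|\le Cu\lambda^{\min(k-i,j-k)}\qquad\text{for }i\le k\le j.$$
If $i<k<j$, then $u_k>\rho\ge u_i,u_j$. Applying \eqref{dioph} to $(i,k)$ and to $(k,j)$ gives $\lambda^{\min(k-i,j-k)}\le Cu_k^\beta$. Thus
$$F(y_k)\le-cu_k^{1+\eps}+C\rho u_k^\beta\le u_k^{1+\eps}\big(-c+C\rho^{\beta-\eps}\big)<0.$$
By (iii) we must have $F(y_i)\ge0$.

To locate $y_i$, let $P^s,P^u$ be the projections of the hyperbolic splitting at $p$. Put $n=\lfloor\kappa\log(1/u)\rfloor$, so that $n\le j-i$ by \eqref{dioph}. From $|y_{i+n}-x_{i+n}|\le Cu$ and \eqref{lin} we get $|D\varphi^n(p)(y_i-x_i)|\le Cu$. Therefore
$$|P^u(y_i-x_i)|\le C\lambda^nu\le Cu^{1+\beta}.$$
Iterating backwards from time $j$ gives $|P^s(y_i-x_j)|\le Cu^{1+\beta}$ in the same way.

Put $a_k=\xi(P^s(x_k-p))$ and $b_k=\xi(P^u(x_k-p))$. By (i) and (ii),
\begin{align*}
0\le F(y_i)&=a_j+b_i+O(u^{1+\beta}),\\
-cu_i^{1+\eps}\ge F(x_i)&=a_i+b_i+O(u^{1+\beta}).
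\end{align*}
Subtracting, we find $a_j-a_i\ge cu_i^{1+\eps}-C_1(u_i^{1+\beta}+u_j^{1+\beta})$, with $C_1$ independent of $i$, $j$ and $\rho$. For small $\rho$, the quantity $V_k=a_k+C_1u_k^{1+\beta}$ thus satisfies
$$V_j-V_i\ge cu_i^{1+\eps}-2C_1u_i^{1+\beta}\ge\tfrac c2\,u_i^{1+\eps}.$$
So $V_k$ is nondecreasing along the visits. It starts at $V_0=0$ and is positive from the third visit on. But $p$ is recurrent, so $V_k\to0$ along a subsequence of visits. This is a contradiction.
\end{proof}

\begin{prop}
For diffeomorphisms and for flows, $H$ is $C^0$-open and $Y(f)$ is locally constant on $H$. If $f\in H$, then $m(f)$ is isolated in $L(f,\Lambda)$ and in $M(f,\Lambda)$.
\end{prop}

\begin{proof}
Let $f\in H$. The hyperbolic periodic orbit $O=Y(f)$ is the maximal invariant set in some neighbourhood of itself. The compact sets $\Lambda_t(f)$ decrease to $O$ as $t\downarrow m(f)$, so $\Lambda_{m(f)+\eps}(f)=O$ for some $\eps>0$.

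If the supremum or the upper limit of $f$ along an orbit is at most $m(f)+\eps$, then the orbit, respectively its $\omega$-limit set, equals $O$. This proves isolation. If $|g-f|<\eps/2$ on $\Lambda$, then $Y(g)\subset\Lambda_{m(f)+\eps}(f)$, and so $Y(g)=O$.
\end{proof}

\noindent{\bf Proof of the Main Theorem for diffeomorphisms:} Part (a) is Proposition 5, which also shows that the exceptional set in (b) is closed. If its dimension exceeded $d-1$, it would carry a measure $\nu$ as in \eqref{frost}. It would then contain a parameter $v$ for which Propositions 2 and 3 hold.

The set $Y=Y(f_v)$ has box dimension zero, so it is totally disconnected. It therefore has a neighbourhood which is a finite disjoint union of chart domains, and we identify this neighbourhood with an open subset of $\re^{\dim N}$. Let $F=f_v-m(f_v)$, and choose $p\in Y$ with $F(p)=0$. In Proposition 4, hypothesis (i) holds because $f\in C^{1+\alpha}$, (ii) holds by Proposition 3, and (iii) holds by local maximality. Hence $f_v\in H$, a contradiction.\qed

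\medskip
\noindent{\bf Proof of the Main Theorem for flows:} Again it suffices to show that $Y=Y(f_v)$ is a periodic orbit for $\nu$-a.e.\ $v$. We write $m=m(f_v)$.

We first need a substitute for \eqref{slab}. A \emph{$\rho$-arc} is an orbit segment $J\subset\Lambda$ of duration $\rho<1$. Put $g_J(v)=\max_Jf_v$. There is $C_0$ such that any two $\rho$-arcs $J,J'$ at distance at least $C_0\rho$ satisfy
\begin{equation}\label{arcs}
\nu\{v:|g_J(v)-g_{J'}(v)|\le\omega\}\le C\omega^s/\rho .
\end{equation}
Indeed, some unit vector $e$ has $\langle e,x-x'\rangle\ge\rho$ on $J\times J'$. The function $g_J-g_{J'}$ is $C$-Lipschitz and grows at rate at least $\rho$ in the direction $e$. Cover the support of $\nu$ by $C\omega^{1-d}$ cylinders of radius $\omega$ parallel to $e$. In each of them, the set in \eqref{arcs} is covered by $C/\rho$ balls of radius $\omega$. Now apply \eqref{frost}.

\medskip
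\noindent\emph{Step 1: zero entropy.} We repeat the proof of Proposition 1 for $K\in\mathcal K$, with three changes. Put $\rho=\lambda^{sn/12}$, and write each segment $\varphi^{[-2,2]}x$, $x\in E_n$, as a union of $O(1/\rho)$ $\rho$-arcs.

First, a pair $(x,y)$ is now called near if its two segments come within $C_0\rho$ of each other. Then $y$ is $O(\rho)$-close to $\varphi^\tau x$ for some $|\tau|\le4$. Sorting $\tau$ into $O(1/\delta)$ short intervals, we get the same bound on the number of near pairs, now with $\kappa=s\chi/(13\ell)$.

Second, $T_n(v)$ now counts the pairs whose segments contain arcs $J$ and $J'$, respectively, with $|g_J(v)-g_{J'}(v)|\le4\lambda^{n/2}$. By \eqref{arcs}, a pair that is not near is counted with probability at most $C\rho^{-3}\lambda^{sn/2}=C\lambda^{sn/4}$, as before.

Third, put $f_v^*(x)=\max_{|\tau|\le1}f_v(\varphi^\tau x)$. Suppose that $x\in K\cap\Lambda_t(f_v)$ satisfies $f_v^*(x)\ge t-\lambda^{n/2}$, and that $x\in B_{[-n,n]}(x',\delta)$ with $x'\in E_n$. By (H1$'$), the segment of $x'$ lies within $C\lambda^n$ of the orbit of $x$ and passes within $C\lambda^n$ of every point of $\varphi^{[-1,1]}x$. So one of its arcs has $|g_J(v)-t|\le2\lambda^{n/2}$. At most $T_n(v)^{1/2}$ points of $E_n$ have such an arc.

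The rest of the proof is unchanged. It gives Proposition 1 for $f_v^*$ and for measures carried by $K\cap\Lambda_t(f_v)$. If $h(Y)>0$, we obtain as in \eqref{temp} a set $G\subset Y$, of positive measure for some $\varphi$-invariant probability, on which $m-f_v(\varphi^\tau x)\ge c\lambda^{|\tau|/2}$ for all $\tau\in\re$. By Poincar\'e recurrence there are $x,\varphi^nx\in G$ arbitrarily close to each other, with $n$ large. Then (H2$'$) gives a closed orbit in $\Lambda$ on which $f_v<m$, which is impossible. Thus $h(Y)=0$ for $\nu$-a.e.\ $v$.

\medskip
\noindent\emph{Step 2: the highest point.} By \eqref{approx}, we may fix a small $\eta>0$ and a set $K\in\mathcal K$ with $h(K)<\chi\eta/2$, and consider the parameters for which $Y\subset K$. By (H1$'$) and (E1), for small $\omega$ the set $K$ lies within $\omega$ of at most $\omega^{-\eta}$ orbit segments of duration two. Choose $p^*\in Y$ with $f_v(p^*)=m$.

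Let $A=8/s$, $\eta<1/A$, $\rho=2^{-j}$ and $\omega=\rho^A$. Cut the segments above into $\rho$-arcs, which form $O(\rho^{-4})$ pairs. Fix a large constant $C_1$. By \eqref{arcs}, the probability that some pair at distance at least $C_0\rho$ has $|g_J-g_{J'}|\le C_1\omega$ is $O(\rho^3)$. So almost surely this does not happen for large $j$.

If $y\in Y$ and $f_v(y)\ge m-\omega$, then the arcs passing within $\omega$ of $y$ or of $p^*$ all have $g_J(v)=m+O(\omega)$. Hence $|y-p^*|=O(\rho)$. We conclude that, for $\nu$-a.e.\ $v$,
\begin{equation}\label{poly}
f_v(y)\le m-c|y-p^*|^A\quad\text{for all }y\in Y.
\end{equation}

We need a better exponent across the flow. Cover $\Lambda$ by the interiors of finitely many flow boxes $\Psi(w,\tau)=\varphi^\tau w$, where $w$ ranges over a transverse disc $W$, identified with a Euclidean ball. The set $K\cap W$ has an $\omega$-dense subset with $O(\omega^{-\eta})$ points. Put $\tilde f_v=f_v\circ\Psi$, which is $C^2$. Fix a rational $\eps\in(0,1)$ and take $\eta\le s\eps/5$. We claim that, for $\nu$-a.e.\ $v$,
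\begin{equation}\label{trans}
|\tilde f_v(w',\tau)-\tilde f_v(w,\tau)|\ge|w'-w|^{1+\eps}
\end{equation}
whenever $w,w'\in K\cap W$ are close enough and $\partial_\tau\tilde f_v(w,\tau)=0$.

Suppose that \eqref{trans} fails with $\rho\le|w'-w|\le2\rho$, where $\rho=2^{-j}$, and let $e=(w'-w)/|w'-w|$. Then
$$|\partial_\tau\tilde f_v(w,\tau)|\le C\rho^\eps\quad\text{and}\quad|\partial_e\tilde f_v(w,\tau)|\le C\rho^\eps .$$
These inequalities persist if we move $w$ and $w'$ to a fixed $\rho^{1+\eps}$-dense subset of $K\cap W$, and $\tau$ to a multiple of $\rho^\eps$. This leaves $O(\rho^{-2\eta(1+\eps)-\eps})$ systems of two inequalities, affine in $v$. Their linear parts $\partial_\tau\Psi$ and $\partial_e\Psi$ are uniformly independent. So each system confines $v$ to the $C\rho^\eps$-neighbourhood of an affine subspace of codimension two, which has $\nu$-measure $O(\rho^{\eps(1+s)})$. The total is $O(\rho^{s\eps/5})$, and the claim follows by Borel--Cantelli.

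\medskip
\noindent\emph{Step 3: the return map.} The set $Y$ meets each transverse disc in a set of dimension zero. Hence there is a section $S$ which meets every orbit of $Y$ within bounded time, avoids $p^*$, and consists of finitely many transverse pieces with disjoint closures and with boundaries disjoint from $Y$. To construct it, treat the flow boxes one at a time. Cover $Y\cap W$ by tiny disjoint pieces of a slightly larger disc, with boundaries missing $Y$, and slide each piece along the flow off $p^*$ and off the earlier pieces.

We identify $S$ with an open subset of a Euclidean space. The return time $r$ and the return map are $C^2$ near the compact set $Y_0=Y\cap S$, which is hyperbolic for the return map. The function
$$F(x)=\max_{0\le\tau\le r(x)}f_v(\varphi^\tau x)-m$$
is Lipschitz near $Y_0$, and it satisfies (iii) of Proposition 4 by local maximality.

Write $p^*=\varphi^{\tau^*}p$, with $p\in Y_0$ and $0<\tau^*<r(p)$. Let $\xi$ be the derivative at $p$ of $f_v\circ\varphi^{\tau^*}|_S$. For $x\in S$ with $u=|x-p|$ small, and for bounded $\tau$,
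\begin{equation}\label{taylor}
f_v(\varphi^\tau x)=f_v(\varphi^\tau p)+\xi(x-p)+O(u|\tau-\tau^*|+u^2).
\end{equation}
By \eqref{poly}, the maximum defining $F(x)$ is attained at a time $\tau^*+O(u^{1/A})$. Hence $F(x)=\xi(x-p)+O(u^{1+1/A})$. This is (i), with $\alpha=1/A$.

Now let $x\in Y_0$ be close to $p$, and write $p^*=\Psi(w,\tau_0)$ in a flow box. At a time $\tau^*+O(u)$, the orbit of $x$ passes through a point $\Psi(w',\tau_0)$ with $|w'-w|$ comparable to $u$. By \eqref{taylor}, the value of $f_v-m$ at this point is $\xi(x-p)+O(u^2)$. This value is nonpositive, so by \eqref{trans} it is at most $-cu^{1+\eps}$. Taking $\eps<1/A$, we obtain (ii) near $p$. Away from $p$, (ii) follows from \eqref{poly}. By Proposition 4, $Y_0$ is a periodic orbit, and so is $Y$.\qed

\medskip
\noindent{\bf Proof of Theorem B:} We construct a $C^1$ function $\psi$ such that $\psi+g$ is very flat at its lowest point on a Cantor set, for every small $g$. A flat correction then lowers the rest of the orbit of that point, while missing some point of each periodic orbit.

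\medskip
\noindent\emph{The horseshoe.} Let $\A=\{-2,\dots,2\}$. Let $\Sigma_0$ be the set of sequences with $x_k=3$ for $k\in4\Z$ and $x_k\in\A$ otherwise. The union $\Lambda$ of its four images under powers of the shift $\sigma$ is a transitive subshift of finite type. For a small absolute constant $\theta>0$, identify $x$ with the point
$$\Big(\sum_{k\ge0}x_k\theta^k,\ \sum_{k\ge1}x_{-k}\theta^k\Big)\in\re^2.$$
Then $\Lambda$ is an affine horseshoe of a smooth diffeomorphism $\varphi$ of the plane.

A \emph{$k$-cylinder} is a subset of $\Sigma_0$ obtained by fixing the $x_j$ with $|j|\le k$. Its \emph{centre} $x^{(k)}$ is obtained by truncating the two series at $k$. A $k$-cylinder lies within $O(\theta^{k+1})$ of its centre, and distinct centres are at least $\theta^k/2$ apart.

\medskip
\noindent\emph{Counters.} Put $P_{-1}=1$ and $P_0=4$. For $n\ge0$ put
$$b_n=3^n,\quad Q_n=25^{b_n},\quad P_{n+1}=Q_nP_n,\quad r_n=\tfrac12P_n-b_nP_{n-1},\quad R_n=\tfrac12P_n+b_nP_{n-1}.$$
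Note that $r_{n+1}>R_n$. Let $S_n$ be the set of sites $(l+\frac12)P_n+jP_{n-1}$, with $l\in\Z$ and $|j|\le b_n$. For each $l$, the digits at the $2b_n$ sites with $j\ne0$ encode, through a fixed bijection, a residue $c_n(x,l)\in\Z/Q_n\Z$. The sites with $j=0$ form the set $S_n'=(\Z+\frac12)P_n$. We have $S_0=\Z\setminus4\Z$, and $S_{n+1}\subset S_n'$ because $Q_n$ is odd.

Let $\Gamma$ be the closed set of $x\in\Sigma_0$ such that, for all $n\ge0$, we have $c_n(x,l)=l \bmod Q_n$ for every $l$, and $x$ is $P_{n+1}$-periodic on $S_n'\setminus S_{n+1}$. Such an $x$ is $P_n$-periodic off $S_n$, as in the usual construction of Toeplitz sequences. Let
$$\mathcal F=\bigcup_{n\ge0}\big(S_n'\cap(0,r_{n+1})\big).$$
Within $\Gamma$, the pair $(x_k,x_{-k})$ is free if $k\in\mathcal F$, and is determined by the $x_j$ with $|j|<k$ otherwise. Call a cylinder \emph{admissible} if it meets $\Gamma$.

Let $Z_n$ be the set of $x\in\Sigma_0$ whose $(r_n-1)$-cylinder is admissible and which satisfy
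$$c_n(x,0)=c_n(x,-1)+1\ne0.$$
It is a union of $R_n$-cylinders. On $\Gamma$, and on $Z_{n'}$ for $n'>n$, we have instead $c_n(x,0)=c_n(x,-1)+1=0$. In particular, $\Gamma,Z_0,Z_1,\dots$ are disjoint.

We claim that every periodic orbit has a point in $\Sigma_0\setminus(\Gamma\cup\bigcup_nZ_n)$. Suppose that $\sigma^kx\in\Gamma\cup\bigcup_{n'\ge n}Z_{n'}$ for all $k$ in a residue class modulo $P_n$. Then $c_n(\sigma^kx,0)$ increases by one at each step along this class. So it takes $Q_n$ values, and it vanishes on a class modulo $P_{n+1}$, where the same hypothesis holds with $n+1$ in place of $n$. By induction, the hypothesis for $n=0$ forces the orbit of $x$ to be infinite. This proves the claim.

\medskip
\noindent\emph{The function.} Put $\eps_k=2^{-\#(\mathcal F\cap[1,k))}$. For $n\ge1$, the set $\mathcal F$ has at least $(Q_{n-1}-1)/2-b_n$ elements below $r_n$, whereas $R_n-r_n\le8b_nQ_{n-1}^{1/2}$. Therefore
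\begin{equation}\label{flat}
\eps_{r_n}\theta^{r_n-R_n}\to0.
\end{equation}
For $k\ge1$ define $\psi_k$ on $\Sigma_0$ as follows. It vanishes off the admissible $(k-1)$-cylinders. On these, writing $a=(x_k,x_{-k})\in\A^2$, put
$$\psi_k(x)=\begin{cases}
\eps_k\big(\theta^k|a|^2/2+\langle a,x-x^{(k)}\rangle\big)&\text{if }k\in\mathcal F,\\
20\eps_k\theta^k&\text{if the $k$-cylinder of $x$ is not admissible},\\
0&\text{otherwise.}\end{cases}$$
Let $\psi=\sum_k\psi_k$, and define
$$f=\psi-40\sum_{n\ge0}\eps_{r_n}\theta^{r_n}\mathbf 1_{Z_n}\quad\text{on }\Sigma_0 .$$
On $\Lambda\setminus\Sigma_0$ let $f$ be a very negative constant.

This function extends to a $C^1$ function on the plane. Indeed, $\psi_k$ is affine on each $k$-cylinder. Cut off each affine piece in the ball of radius $\theta^k/10$ about the centre of its cylinder. This extends $\psi_k$ with $C^1$ norm $O(\eps_k)$. These norms are summable over $k\in\mathcal F$. The terms with $k\notin\mathcal F$ have disjoint supports and norms tending to zero. The same is true of the terms $\eps_{r_n}\theta^{r_n}\mathbf 1_{Z_n}$, cut off at scale $\theta^{R_n}$, by \eqref{flat}. So all three series converge in $C^1$.

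\medskip
\noindent\emph{The minimizing orbits.} Let $g$ have first and second partial derivatives bounded by one on a disc containing $\Lambda$. Let $p$ be any minimum point of $\psi+g$ on $\Sigma_0$, and put
$$\zeta_k=\eps_k^{-1}\nabla(g+\psi_1+\dots+\psi_{k-1})(p).$$
We show by induction that the $(k-1)$-cylinder of $p$ is admissible and that $|\zeta_k|_\infty\le2$. This is clear for $k=1$. Assume it for $k$. On that cylinder $\psi_1,\dots,\psi_{k-1}$ are affine, $g$ is affine up to $O(\theta^{2k})=O(\eps_k\theta^{k+1})$, and $\sum_{j>k}\psi_j=O(\eps_k\theta^{k+1})$. So on that cylinder, with absolute implied constants,
\begin{equation}\label{step}
\psi+g=\mathrm{const}+\eps_k\theta^k\big(\langle\zeta_k,a\rangle+V(a)+O(\theta)\big).
\end{equation}
Here $V(a)=|a|^2/2$ if $k\in\mathcal F$. If $k\notin\mathcal F$, then $V$ equals $0$ at the admissible pair and $20$ at the others.

The term $\langle\zeta_k,a\rangle$ varies by at most $16$. So for $k\notin\mathcal F$ the point $p$ uses the admissible pair, and $\zeta_{k+1}=\zeta_k$. For $k\in\mathcal F$, its pair $a$ satisfies $|\zeta_k+a|^2\le\frac12+O(\theta)\le1$, and $\zeta_{k+1}=2(\zeta_k+a)$. This completes the induction. In particular, every minimum point of $\psi+g$ on $\Sigma_0$ lies in $\Gamma$.

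If $k\in P_n\Z\setminus P_{n+1}\Z$, then $\sigma^kp$ lies in $Z_n$ and in the $(r_n-1)$-cylinder of $p$. By \eqref{step}, $\psi+g$ exceeds its minimum by at most $40\eps_{r_n}\theta^{r_n}$ on this cylinder. Hence $f+g\le(\psi+g)(p)$ along the whole orbit of $p$. On the other hand, every periodic orbit has a point $x\in\Sigma_0$ outside $\Gamma\cup\bigcup_nZ_n$, and there
$$(f+g)(x)=(\psi+g)(x)>(\psi+g)(p)\ge m(f+g).$$
This proves the second assertion of the theorem.

\medskip
\noindent\emph{The $C^1$ diffeomorphism.} Conjugate the map $(x,y)\mapsto(\varphi(x),y/2)$ of $\re^2\times\re$ by $(x,y)\mapsto(x,y+f(x))$. The result is a $C^1$ diffeomorphism for which the graph of $f|_\Lambda$ is a horseshoe. Let $F$ be $C^2$-close to the coordinate $y$ on a large box, and let $t=m(F)$. By the implicit function theorem, $F(x,y)-t$ has the same sign as $y+g(x)-t$, for some $g$ as above. On the horseshoe this is the sign of $f+g-t$. Hence $m(f+g)=t$, and $Y(F)$ is the graph of $f$ over $Y(f+g)$. So $Y(F)$ contains no periodic orbit.\qed

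\begin{thebibliography}{CMM18}

\bibitem[BMV23]{BMV} J.~Bezerra, C.~G. Moreira and S.~Vieira. Lagrange and Markov spectra for typical smooth systems. arXiv:2311.05763, 2023.

\bibitem[Bow72]{Bo} R.~Bowen. Entropy-expansive maps. {\em Trans. Amer. Math. Soc.}, 164:323--331, 1972.

\bibitem[BK83]{BK} M.~Brin and A.~Katok. On local entropy. In {\em Geometric Dynamics}, Lecture Notes in Math. 1007, pages 30--38. Springer, 1983.

\bibitem[CMM18]{CMM} A.~Cerqueira, C.~Matheus and C.~G. Moreira. Continuity of Hausdorff dimension across generic dynamical Lagrange and Markov spectra. {\em J. Mod. Dyn.}, 12:151--174, 2018.

\bibitem[Con16]{Co} G.~Contreras. Ground states are generically a periodic orbit. {\em Invent. Math.}, 205:383--412, 2016.

\bibitem[CF89]{CF} T.~W. Cusick and M.~E. Flahive. {\em The Markoff and Lagrange Spectra}. Amer. Math. Soc., 1989.

\bibitem[FH19]{FH} T.~Fisher and B.~Hasselblatt. {\em Hyperbolic Flows}. European Mathematical Society, 2019.

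\bibitem[GSZ25]{GSZ} R.~Gao, W.~Shen and R.~Zhang. Typicality of periodic optimization over an expanding circle map. Preprint, 2025.

\bibitem[HKL26]{HKL} Z.~Hao, I.~Koval and Z.~Li. Prevalence of the periodicity of maximizing measures. arXiv:2611.34744, 2026.

\bibitem[HK99]{HK} B.~R. Hunt and V.~Yu. Kaloshin. Regularity of embeddings of infinite-dimensional fractal sets into finite-dimensional spaces. {\em Nonlinearity}, 12:1263--1275, 1999.

\bibitem[HSY92]{HSY} B.~R. Hunt, T.~Sauer and J.~A. Yorke. Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces. {\em Bull. Amer. Math. Soc.}, 27:217--238, 1992.

\bibitem[Kat80]{Ka} A.~Katok. Lyapunov exponents, entropy and periodic orbits for diffeomorphisms. {\em Publ. Math. IH\'ES}, 51:137--173, 1980.

\bibitem[KH95]{KH} A.~Katok and B.~Hasselblatt. {\em Introduction to the Modern Theory of Dynamical Systems}. Cambridge University Press, 1995.

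\bibitem[Kau68]{Kau} R.~Kaufman. On Hausdorff dimension of projections. {\em Mathematika}, 15:153--155, 1968.

\bibitem[LM21]{LM} D.~Lima and C.~G. Moreira. Phase transitions on the Markov and Lagrange dynamical spectra. {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 38:1429--1459, 2021.

\bibitem[Mis76]{Mi} M.~Misiurewicz. Topological conditional entropy. {\em Studia Math.}, 55:175--200, 1976.

\bibitem[Mor20]{Mo} C.~G. Moreira. On the minima of Markov and Lagrange dynamical spectra. {\em Ast\'erisque}, 415:45--57, 2020. arXiv:1711.01565.

\end{thebibliography}

\end{document}
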